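\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\sq}{\subseteq}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\Mustata}{Musta\c{t}\u{a}}
\setlist[enumerate]{itemsep=2pt, topsep=2pt}

\begin{document}
\title{Bernstein-Sato roots of ideals in positive characteristic: a short proof}
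\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quinlan-Gallego proved that an ideal in a regular $F$-finite ring has finitely many Bernstein-Sato roots, that they are negative and rational, and that modulo $\Z$ they are the negatives of the $F$-jumping numbers in $\Z_{(p)}$. We give a short, self-contained proof. It does not assume the discreteness and rationality of $F$-jumping numbers, which we obtain along the way from an elementary noetherian argument.
\end{abstract}

\section{Introduction}

To a nonzero complex polynomial $f$ one attaches its Bernstein-Sato polynomial, the monic generator of the ideal of those $b(s)$ for which
$$b(s) f^s = P(s) \cdot f^{s+1}$$
for some differential operator $P(s)$ depending polynomially on $s$ \cite{Ber}. Its roots are negative rational numbers by a theorem of Kashiwara \cite{Kas}, and up to sign they include the jumping numbers in $(0,1]$ of the multiplier ideals of $f$ \cite{ELSV}. Budur, \Mustata\ and Saito extended this picture to an arbitrary ideal $\fa$ by taking the minimal polynomial of an Euler operator on a module $N_\fa$ built from the $V$-filtration \cite{BMSa}.

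In characteristic $p>0$ the multiplier ideals give way to the test ideals of Hara and Yoshida \cite{HY}, whose jumps form the set $FJ(\fa)$ of $F$-jumping numbers. For principal ideals, \Mustata\ \cite{Mus} replaced the Euler operator by a sequence of operators $s_{p^0}, s_{p^1}, \dots$ and related their eigenvalues to $FJ(\fa)$. Bitoun \cite{Bit} then read these eigenvalues as the digits $\beta_i$ of a $p$-adic integer $\beta = \sum_i \beta_i p^i$. The case of an arbitrary ideal is due to Quinlan-Gallego \cite{QG}. With $N_\fa$ and $s_{p^i}$ as in Section \ref{scn-N}, put
$$(N_\fa)_\beta := \{u \in N_\fa : s_{p^i} \cdot u = \beta_i u \text{ for all } i \geq 0\}, \qquad BS(\fa) := \{\beta \in \Z_p : (N_\fa)_\beta \neq 0\}.$$
The elements of $BS(\fa)$ are the Bernstein-Sato roots of $\fa$. Our purpose is to reprove the main theorem of \cite{QG}.

\begin{theorem*}[\ref{thm-main}]
Let $R$ be a regular $F$-finite ring of characteristic $p>0$ and let $\fa = (f_1, \dots, f_r)$ be an ideal that is nonzero on every component of $\operatorname{Spec} R$.
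\begin{enumerate}[(a)]
\item The set $BS(\fa)$ is finite and $N_\fa = \bigoplus_{\beta \in \Z_p} (N_\fa)_\beta$.
\item Every Bernstein-Sato root is rational and lies in $[-r,0)$.
\item We have $BS(\fa) + \Z = -\big(FJ(\fa) \cap \Z_{(p)}\big) + \Z$.
\end{enumerate}
\end{theorem*}

For a domain the hypothesis just says $\fa \neq 0$. In general it is needed for (b), since a component on which $\fa$ vanishes contributes the root $0$. The lower bound $-r$ is not in \cite{QG}; it was found by Jeffries, N\'u\~nez-Betancourt and Quinlan-Gallego \cite{JNQ}.

Let us recall the earlier proofs. The one in \cite{QG} uses a unit $F$-module structure, stable exponents, a theory of direct systems of eigenspace decompositions, and periodic $p$-adic expansions. The closest work to ours is \cite{JNQ}, which simplifies several of these arguments and extends them to singular rings. There the roots are described as $p$-adic limits of ``differential jumps'', and their finiteness is deduced from a uniform bound on the number of such jumps. For regular rings this bound goes back to \cite{QG}, where it comes from the discreteness of $FJ(\fa)$. Takeuchi's recent theory for $D$-modules \cite{Tak} takes a similar bound as a hypothesis, and verifies it in finite type over a field.

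The discreteness and rationality of $FJ(\fa)$ is itself a substantial result. It was proved by degree estimates for rings essentially of finite type over a field \cite{BMS08}, and then for principal ideals \cite{BMS09, KLZ}. In the generality needed here it is due to Schwede and Tucker \cite{ST}. They exclude rational accumulation points by working on the normalized blow-up of $\fa$, and then exclude irrational ones by the argument with Zorn's lemma of \cite{KLZ}.

Our proof quotes none of these results. It has three steps.
\begin{enumerate}[(i)]
\item The test ideals with exponent in $\Z[1/p] \cap [0,r]$ arise from finitely many ideals by applying finitely many operators $T$ that satisfy $y\,T(I) \sq T(y^2 I)$. In Section \ref{scn-finite} we show directly that such a chain of ideals is finite, without considering accumulation points.
\item In Section \ref{scn-N} we write differential operators as matrices and read off which locally constant functions on $\Z_p$ annihilate $N_\fa$.
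\item In Section \ref{scn-roots} we link the differential jumps $n$ of level $e$ to the $F$-jumping numbers $\lambda$ by the equation $n = p^e \lambda - \mu$, where $0 < \mu \leq r$. The term $p^e\lambda$ is $p$-adically small, and this yields (a), (b) and (c) together.
\end{enumerate}
The two theorems of \cite{QG} on approximating polynomials follow from step (ii) in a few lines (Theorem \ref{thm-approx}).

Several ingredients are borrowed. The use of $y^2$ and of a minimal prime in (i) comes from Gabber's proof that the iterated images of one Cartier operator stabilize \cite[Lemma 13.1]{Gab}, \cite[Prop. 2.14]{BB}. Applying that idea to all the test ideals at once is our main simplification, and we do not know of an earlier source for it. The passage from discreteness to rationality is that of \cite{BMS08}. In (ii), the algebra of functions on $\Z_p$ is Bitoun's, the formula in Proposition \ref{prop-V} is essentially Quinlan-Gallego's (we only shorten its proof), and functional equations of this kind appear in \cite{JNQ, TXZ}. The estimate behind (iii) is a version of the comparison between jumps and thresholds in \cite{MTW, JNQ}.

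We fix $R$ and $\fa = (f_1, \dots, f_r)$ as in the theorem; thus $\fa$ contains a nonzerodivisor. Throughout, $q = p^e$, $\N_0 = \{0,1,2,\dots\}$, and $I^n$ is the unit ideal for $n \leq 0$. For an $F$-finite ring $S$ we put $D^e_S := \operatorname{End}_{S^q}(S)$, so that $D_S = \bigcup_e D^e_S$ is its ring of differential operators. For $\ul a \in \N_0^r$ we write $f^{\ul a} = f_1^{a_1} \cdots f_r^{a_r}$ and $|\ul a| = a_1 + \dots + a_r$.

\section{Background}

Everything in this section is standard (see \cite[\S 2]{BMS08}). We include the proofs, whose only input beyond basic commutative algebra is Kunz's theorem that $R$ is a finitely generated projective $R^q$-module \cite{Kun}.

\subsection{Cartier operators}

Let $\cC^e$ be the set of additive maps $\phi: R \to R$ with $\phi(x^q g) = x \phi(g)$ for all $x, g \in R$. For an ideal $I$, we write $\cC^e \cdot I$ and $D^e_R \cdot I$ for the ideals spanned by the images of $I$ under $\cC^e$ and $D^e_R$, and $I^{[q]} := (g^q : g \in I)$.

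\begin{lemma} \label{lem-cartier}
Let $I, J \sq R$ be ideals.
\begin{enumerate}[(a)]
\item We have $\cC^e \cdot I \sq J$ if and only if $I \sq J^{[q]}$.
\item We have $\cC^e \cdot R = R$, \ $\cC^e \cdot (\cC^d \cdot I) = \cC^{e+d} \cdot I$ \ and \ $\cC^e \cdot (J^{[q]} I) = J (\cC^e \cdot I)$.
\item We have $D^e_R \cdot I = D^e_R \cdot J$ if and only if $\cC^e \cdot I = \cC^e \cdot J$.
\item We have $\cC^e \cdot \fa = R$ for $e \gg 0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By projectivity there are finitely many $x_j \in R$ and $\phi_j \in \cC^e$ with $g = \sum_j x_j \phi_j(g)^q$ for all $g \in R$. Hence $I \sq (\cC^e \cdot I)^{[q]}$, which gives the forward implication in (a). The converse and the last formula in (b) follow from $\phi(x^q g) = x\phi(g)$, and the rest of (b) follows from (a).

The ideal $(\cC^e \cdot I)^{[q]}$ contains $I$ and is stable under $D^e_R$, and the map $g \mapsto \phi(g)^q$ lies in $D^e_R$ for every $\phi \in \cC^e$. Thus $D^e_R \cdot I = (\cC^e \cdot I)^{[q]}$. Applying $\cC^e$ to this ideal recovers $\cC^e \cdot I$, which proves (c).

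By (a) the ideals $\cC^e \cdot \fa$ increase with $e$, and their union $K$ satisfies $\fa \sq K^q$ for all $q$. Krull's intersection theorem gives $z \in K$ with $(1-z)\fa = 0$. As $\fa$ contains a nonzerodivisor, $z = 1$. This proves (d).
\end{proof}

\subsection{Test ideals}

For a real number $\lambda \geq 0$ the test ideal of $\fa$ with exponent $\lambda$ is
$$\tau(\lambda) = \tau(\fa^\lambda) := \bigcup_{e \geq 0} \cC^e \cdot \fa^{\lceil \lambda p^e \rceil}.$$
The union is increasing because $\fa^n \sq \cC^1 \cdot \fa^{pn}$, so it equals its $e$-th term for $e \gg 0$. The ideals $\tau(\lambda)$ decrease as $\lambda$ grows. The set $FJ(\fa)$ consists of the $\lambda > 0$ such that $\tau(\mu) \neq \tau(\lambda)$ for all $0 \leq \mu < \lambda$.

\begin{lemma} \label{lem-tau}
Let $\lambda \geq 0$ and $n \in \N_0$.
\begin{enumerate}[(a)]
\item We have $\cC^e \cdot \tau(q\lambda) = \tau(\lambda)$.
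\item (Skoda) If $\lambda \geq r-1$ then $\tau(\lambda + 1) = \fa\, \tau(\lambda)$.
\item We have $\tau\big((n+r-1)/q\big) \sq \cC^e \cdot \fa^n \sq \tau(n/q)$.
\item For $\mu > \lambda$, we have $\tau(\lambda) \neq \tau(\mu)$ if and only if $(\lambda, \mu]$ meets $FJ(\fa)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from the definition and Lemma \ref{lem-cartier}(b). If $m \geq (r-1)q$ then $\fa^{m+q} = \fa^{[q]}\fa^m$ by the pigeonhole principle; taking $m = \lceil \lambda q \rceil$ and applying $\cC^e$ gives (b). By (b) we have $\tau(n+r-1) \sq \fa^n \sq \tau(n)$, and applying $\cC^e$ gives (c).

For (d) we first check that $\tau$ is right continuous. Choose $e$ with $\tau(\lambda) = \cC^e \cdot \fa^m$, where $m = \lceil \lambda p^e \rceil$, and choose $d$ with $\cC^d \cdot \fa = R$. Then
$$\tau(\lambda) = \cC^{e+d} \cdot \big( (\fa^m)^{[p^d]} \fa \big) \sq \cC^{e+d} \cdot \fa^{mp^d + 1} \sq \tau(\lambda + p^{-e-d}),$$
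so $\tau$ is constant on $[\lambda, \lambda + p^{-e-d}]$. This holds at every exponent. Therefore, if $\tau(\lambda) \neq \tau(\mu)$, there is a least $\kappa \in (\lambda, \mu]$ with $\tau(\kappa) \neq \tau(\lambda)$, and it lies in $FJ(\fa)$. The converse is clear.
\end{proof}

\section{Finiteness of test ideals} \label{scn-finite}

All the finiteness in the main theorem comes from the following statement.

\begin{proposition} \label{prop-finite}
Let $\Lambda := \Z[1/p] \cap [0,r]$. The chain of ideals $\cF := \{\tau(\lambda) : \lambda \in \Lambda\}$ is finite.
\end{proposition}
\begin{proof}
For integers $0 \leq j \leq pr$ put $T_j(I) := \cC^1 \cdot (\fa^j I)$. These operators preserve inclusions, and for $y \in R$
\begin{equation} \label{eq-square}
y\, T_j(I) = T_j(y^p I) \sq T_j(y^2 I).
\end{equation}
Given $\lambda \in \Lambda$, take the least $j \in \N_0$ such that $\lambda' := p\lambda - j$ lies in $\Lambda$. Either $j = 0$ or $\lambda' > r-1$, so Lemma \ref{lem-tau}(a),(b) gives
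\begin{equation} \label{eq-rec}
\tau(\lambda) = T_j(\tau(\lambda')).
\end{equation}

Say that an ideal $K$ \emph{controls} $\cF$ if there is a finite set $\cE$ of ideals such that every $I \in \cF$ satisfies
$$KJ \sq I \sq J \quad \text{for some } J \in \cE.$$
The zero ideal controls $\cF$, with $\cE = \{R\}$. If $K$ and $K'$ control $\cF$ then so does $K + K'$, as one sees by using the intersections $J \cap J'$. Since $R$ is noetherian, there is a largest ideal $K$ that controls $\cF$. If $K = R$ then $\cF \sq \cE$ and we are done.

Otherwise let $P$ be a minimal prime over $K$, and for any ideal $I$ write $\ol I$ for the preimage of $I R_P$ in $R$. Each module $(J/KJ)_P$ has finite length and $\cF$ is a chain, so there are only finitely many ideals $\ol I$ with $I \in \cF$. For every ideal $L$ the module $\ol L / L$ is killed by an element outside $P$. We may therefore choose a single $y \notin P$ with $y \ol L \sq L$ for each of the finitely many ideals
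$$L = \tau(0), \tau(1), \dots, \tau(r) \qquad \text{and} \qquad L = T_j(\ol I) \quad (I \in \cF, \ 0 \leq j \leq pr).$$

We claim that $y^2 \, \ol{\tau(\lambda)} \sq \tau(\lambda)$ for all $\lambda \in \Lambda$, and argue by induction on the denominator of $\lambda$. For integers this holds by the choice of $y$. Otherwise $\lambda'$ has a smaller denominator, so by \eqref{eq-rec} we have $\tau(\lambda) = T_j(I)$ for some $I \in \cF$ with $y^2 \ol I \sq I$. The choice of $y$ and \eqref{eq-square} give
$$y^2 \, \ol{T_j(I)} \ \sq \ y^2 \, \ol{T_j(\ol I)} \ \sq \ y \, T_j(\ol I) \ \sq \ T_j(y^2 \ol I) \ \sq \ T_j(I),$$
which proves the claim. Thus $(y^2)$ controls $\cF$, with $\cE = \{\ol I : I \in \cF\}$. Hence $y^2 \in K \sq P$, a contradiction.
\end{proof}

\begin{corollary} \label{cor-denominator}
We have $p \cdot FJ(\fa) \sq FJ(\fa)$, and there is an integer $k > 0$ with $k \cdot FJ(\fa) \sq \Z$.
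\end{corollary}
\begin{proof}
Let $\lambda \in FJ(\fa)$. Lemma \ref{lem-tau}(a) shows that $p\lambda \in FJ(\fa)$, and Lemma \ref{lem-tau}(b) shows that $\lambda - 1 \in FJ(\fa)$ if $\lambda > r$. Since $\Lambda$ is dense in $[0,r]$, the set $FJ(\fa) \cap (0,r]$ is finite by Proposition \ref{prop-finite}. The image of $FJ(\fa)$ in $\R/\Z$ is therefore finite and stable under multiplication by $p$. Each of its elements is then killed by $p^i - p^j$ for some $i > j$, and we take $k$ to be the product of these integers.
\end{proof}

\section{The modules $N^e_\fa$ and their multi-eigenspaces} \label{scn-N}

Let $S := R[t_1, \dots, t_r]$ and $h := \prod_{i} (f_i - t_i)$. Consider the local cohomology module
$$H := H^r_{(f_1 - t_1, \dots, f_r - t_r)}(S) = S_h \Big/ \sum_i S_{h/(f_i - t_i)}$$
and its element $\delta := [1/h]$. A class $[g/h^q]$ vanishes exactly when $g \in (f_1^q - t_1^q, \dots, f_r^q - t_r^q)$, as one sees by taking the $f_i - t_i$ as variables. An operator $\xi \in D^e_S$ acts on such a class by $\xi \cdot [g/h^q] = [\xi(g)/h^q]$.

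Let $V^i D^e_S$ be the set of $\xi \in D^e_S$ that map $(t_1, \dots, t_r)^j$ into $(t_1, \dots, t_r)^{j+i}$ for all $j \in \Z$, and let $V^i D_S := \bigcup_e V^i D^e_S$. The modules studied in \cite{QG} are
$$N^e_\fa := \frac{V^0 D^e_S \cdot \delta}{V^1 D^e_S \cdot \delta} \qquad \text{and} \qquad N_\fa := \frac{V^0 D_S \cdot \delta}{V^1 D_S \cdot \delta} = \varinjlim_e N^e_\fa.$$

\subsection{The operators $b(s)$}

Let $\cA^e$ be the ring of functions $\Z_p \to \F_p$ that factor through $\Z/p^e$. It is generated by the first $e$ digit functions, and $\cA := \bigcup_e \cA^e$ is the ring of locally constant functions. For $b \in \cA$ define an $R$-linear operator $b(s)$ on $S$ by
$$b(s) \cdot t^{\ul a} := b(-|\ul a| - r) \, t^{\ul a}.$$
If $b \in \cA^e$ then $b(s)$ commutes with the $t_i^q$, so it lies in $V^0 D^e_S$. This makes $N^e_\fa$ an $\cA^e$-module and $N_\fa$ an $\cA$-module.

The operators of the introduction are $s_m := (-1)^m \sum_{|\ul c| = m} \partial_t^{[\ul c]} t^{\ul c}$, where $\partial_t^{[\ul c]}$ is the $R$-linear map $t^{\ul a} \mapsto \prod_i \binom{a_i}{c_i} t^{\ul a - \ul c}$. By Vandermonde's identity, $s_m$ multiplies $t^{\ul a}$ by
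$$\sum_{|\ul c| = m} \prod_i (-1)^{c_i} \binom{a_i + c_i}{c_i} = \sum_{|\ul c| = m} \prod_i \binom{-a_i - 1}{c_i} = \binom{-|\ul a| - r}{m}.$$
Lucas' congruence $\binom{x}{p^i} \equiv x_i \pmod p$, where $x_i$ is the $i$-th digit of $x$, extends from $\N_0$ to $\Z_p$ by continuity. Hence $s_{p^i}$ is the operator $b(s)$ attached to the $i$-th digit function, and
$$(N_\fa)_\beta = \{u \in N_\fa : b(s) \cdot u = b(\beta) u \text{ for all } b \in \cA\}.$$

\subsection{Computing the modules $N^e_\fa$}

Fix $e$ and let $E := \{0, \dots, q-1\}^r$. For $\ul a \in E$ put $\theta_{\ul a} := \prod_i t_i^{q-1-a_i}$ and $Q_{\ul a} := [\theta_{\ul a}/h^q] \in H$. The $\theta_{\ul a}$ form an $R$-basis of $S/(f_1^q - t_1^q, \dots, f_r^q - t_r^q)$, so the $Q_{\ul a}$ are linearly independent over $R$. Moreover,
\begin{equation} \label{eq-Q}
\delta = \sum_{\ul a \in E} f^{\ul a} Q_{\ul a}, \qquad t_i^q Q_{\ul a} = f_i^q Q_{\ul a}, \qquad b(s) \cdot Q_{\ul a} = b(|\ul a|) Q_{\ul a} \quad (b \in \cA^e).
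\end{equation}
The first formula holds because $h^{q-1} = \prod_i (f_i^q - t_i^q)/(f_i - t_i) = \sum_{\ul a} f^{\ul a} \theta_{\ul a}$, and the last because $-\deg \theta_{\ul a} - r = |\ul a| - rq$.

\begin{proposition} \label{prop-V}
For all $i \geq 0$ we have $\displaystyle V^i D^e_S \cdot \delta = \bigoplus_{\ul a \in E} \big(D^e_R \cdot \fa^{|\ul a| + i}\big) Q_{\ul a}$.
\end{proposition}
\begin{proof}
The monomials $t^{q \ul d} \theta_{\ul a}$, with $\ul a \in E$ and $\ul d \in \N_0^r$, form an $R$-basis of $S$. Also $S^q = R^q[t_1^q, \dots, t_r^q]$, and $R$ is finite over $R^q$. Giving $\xi \in D^e_S$ is thus the same as giving operators $\phi_{\ul a, \ul c, \ul d} \in D^e_R$, almost all zero, through the rule
$$\xi(g \theta_{\ul c}) = \sum_{\ul a, \ul d} \phi_{\ul a, \ul c, \ul d}(g) \, t^{q \ul d} \theta_{\ul a} \qquad (g \in R, \ \ul c \in E).$$
The term indexed by $(\ul a, \ul c, \ul d)$ raises the degree in $t$ by $|\ul c + q \ul d| - |\ul a|$. So $\xi \in V^i D^e_S$ if and only if $\phi_{\ul a, \ul c, \ul d} = 0$ whenever $|\ul c + q \ul d| < |\ul a| + i$. By \eqref{eq-Q},
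$$\xi \cdot \delta = \sum_{\ul a, \ul c, \ul d} \phi_{\ul a, \ul c, \ul d}(f^{\ul c}) f^{q \ul d} \, Q_{\ul a} = \sum_{\ul a, \ul c, \ul d} \phi_{\ul a, \ul c, \ul d}(f^{\ul c + q \ul d}) \, Q_{\ul a}.$$
The exponent $\ul m = \ul c + q \ul d$ runs through all of $\N_0^r$. As $\xi$ varies in $V^i D^e_S$, the coefficient of $Q_{\ul a}$ therefore ranges over $\sum_{|\ul m| \geq |\ul a| + i} D^e_R \cdot f^{\ul m} = D^e_R \cdot \fa^{|\ul a| + i}$, independently for each $\ul a$.
\end{proof}

\begin{definition}[\cite{JNQ}]
The set of differential jumps of level $e$ is
$$B_e := \{n \in \N_0 : D^e_R \cdot \fa^n \neq D^e_R \cdot \fa^{n+1}\} = \{n \in \N_0 : \cC^e \cdot \fa^n \neq \cC^e \cdot \fa^{n+1}\}.$$
The two descriptions agree by Lemma \ref{lem-cartier}(c).
\end{definition}

\begin{corollary} \label{cor-ann}
For $b \in \cA^e$ the following conditions are equivalent:
$$(1) \ \ b(s) \cdot N^e_\fa = 0, \qquad (2) \ \ b(s) \cdot \delta \in V^1 D^e_S \cdot \delta, \qquad (3) \ \ b \text{ vanishes on } B_e.$$
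Consequently, a function $b \in \cA$ annihilates $N_\fa$ if and only if it vanishes on $B_e$ for all $e \gg 0$.
\end{corollary}
\begin{proof}
By Proposition \ref{prop-V} and \eqref{eq-Q}, $N^e_\fa$ is the direct sum over $\ul a \in E$ of the modules $D^e_R \cdot \fa^{|\ul a|} / D^e_R \cdot \fa^{|\ul a|+1}$, on which $b(s)$ acts by $b(|\ul a|)$. So (3) implies (1), and clearly (1) implies (2).

Assume (2), that is, $b(|\ul a|) f^{\ul a} \in D^e_R \cdot \fa^{|\ul a|+1}$ for all $\ul a \in E$. Multiplying by the $q$-th powers $f^{q \ul d}$, we get the same relation for all $\ul a \in \N_0^r$. Hence $b(n) \fa^n \sq D^e_R \cdot \fa^{n+1}$ for all $n \in \N_0$, which gives (3).

Finally, if $b$ annihilates $N_\fa$ then (2) holds for all $e \gg 0$, and if (1) holds for all $e \gg 0$ then $b$ annihilates $N_\fa$.
\end{proof}

\subsection{Approximating polynomials}

This subsection is not needed for the main theorem. For $0 \leq n < q$ let $\chi_n \in \cA^e$ be the indicator function of $n + q\Z_p$. Then $\chi_n(s) \cdot N^e_\fa$ is the multi-eigenspace on which $s_{p^0}, \dots, s_{p^{e-1}}$ act by the digits of $n$. The approximating polynomial $a^e_\fa(s)$ is the product of the factors $s - n/q$ over those $n$ for which this space is nonzero. Its roots are thus simple and lie in $[0,1) \cap \frac{1}{q}\Z$.

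\begin{theorem}[\cite{QG}] \label{thm-approx}
Let $e > 0$.
\begin{enumerate}[(a)]
\item The roots of $a^e_\fa(s)$ are the fractional parts of the numbers $\nu^J_\fa(q)/q$, where $J$ is a proper ideal with $\fa \sq \sqrt J$ and $\nu^J_\fa(q) := \max\{n : \fa^n \not\sq J^{[q]}\}$.
\item Let $e_0$ be a stable exponent, meaning that $\tau(n) = \cC^{e_0} \cdot \fa^{np^{e_0}}$ for all $n \in \N_0$, and let $0 \leq j < q$ be an integer. Then $a^{e_0+e}_\fa(s)$ has a root in $[\frac{j}{q}, \frac{j+1}{q})$ if and only if $FJ(\fa)$ meets $(\frac{j}{q}, \frac{j+1}{q}] + \N_0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Corollary \ref{cor-ann}, applied to the $\chi_n$, shows that the roots of $a^e_\fa(s)$ are the fractional parts of the elements of $q^{-1}B_e$. By Lemma \ref{lem-cartier}(a), $n = \nu^J_\fa(q)$ means that $J$ contains $\cC^e \cdot \fa^{n+1}$ but not $\cC^e \cdot \fa^n$. This forces $n \in B_e$. Conversely, for $n \in B_e$ we may take $J = \cC^e \cdot \fa^{n+1}$, which is proper and contains $\fa^{n+1}$. This proves (a).

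In (b), Lemma \ref{lem-tau}(a) gives $\tau(m/q) = \cC^{e_0+e} \cdot \fa^{mp^{e_0}}$ for all $m \in \N_0$. By Lemma \ref{lem-tau}(d), $FJ(\fa)$ meets $(\frac{m}{q}, \frac{m+1}{q}]$ if and only if $p^{-e_0-e} B_{e_0+e}$ meets $[\frac{m}{q}, \frac{m+1}{q})$. Now let $m$ run through $j + q\N_0$.
\end{proof}

\section{Bernstein-Sato roots} \label{scn-roots}

It remains to compare the sets $B_e$ with $FJ(\fa)$.

\begin{lemma} \label{lem-compare}
Fix $e$. Every $n \in B_e$, and likewise every $\lambda \in FJ(\fa)$, occurs in a solution of
\begin{equation} \label{eq-key}
n = p^e \lambda - \mu, \qquad n \in B_e, \quad \lambda \in FJ(\fa), \quad 0 < \mu \leq r.
\end{equation}
\end{lemma}
\begin{proof}
If $n \in B_e$ then Lemma \ref{lem-tau}(c) gives
$$\tau\big((n+r)/q\big) \sq \cC^e \cdot \fa^{n+1} \subsetneq \cC^e \cdot \fa^n \sq \tau(n/q),$$
so by Lemma \ref{lem-tau}(d) there is some $\lambda \in FJ(\fa)$ with $n < q\lambda \leq n + r$. If instead $\lambda \in FJ(\fa)$ is given, put $m := \lceil q \lambda \rceil$. Then
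$$\cC^e \cdot \fa^m \sq \tau(\lambda) \subsetneq \tau\big((m-1)/q\big) \sq \cC^e \cdot \fa^{m-r},$$
where the last inclusion is Lemma \ref{lem-tau}(c) if $m \geq r$ and is trivial otherwise. So there is some $n \in B_e$ with $m - r \leq n \leq m-1$, and again $n < q\lambda \leq n + r$.
\end{proof}

\begin{theorem} \label{thm-main}
The set
$$Z := \big( -(FJ(\fa) \cap \Z_{(p)}) + \Z \big) \cap [-r, 0)$$
is finite, it contains $BS(\fa)$, and $N_\fa = \bigoplus_{\beta \in Z} (N_\fa)_\beta$. Moreover, $BS(\fa)$ meets $-\lambda + \Z$ for every $\lambda \in FJ(\fa) \cap \Z_{(p)}$. In particular, statements (a), (b) and (c) of the introduction hold.
\end{theorem}
\begin{proof}
Let $k$ be as in Corollary \ref{cor-denominator} and let $p^v$ be the largest power of $p$ dividing $k$. The set $Z$ is finite because it lies in $\frac{1}{k}\Z \cap [-r,0)$.

Let $e \geq v$ and $n \in B_e$, and write $n = p^e \lambda - \mu$ as in \eqref{eq-key}. By Corollary \ref{cor-denominator} we have $p^e \lambda \in FJ(\fa) \cap p^{e-v} \Z_{(p)}$. Therefore
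$$-\mu \in Z \qquad \text{and} \qquad n \equiv -\mu \pmod{p^{e-v} \Z_p}.$$
It follows that any $b \in \cA$ that vanishes on $Z$ also vanishes on $B_e$ for all $e \gg 0$, and so annihilates $N_\fa$ by Corollary \ref{cor-ann}. Thus $\cA$ acts on $N_\fa$ through the restriction map $\cA \to \prod_{\beta \in Z} \F_p$, which is surjective. The idempotents of this product give $N_\fa = \bigoplus_{\beta \in Z} (N_\fa)_\beta$. If $\beta \notin Z$, some $b \in \cA$ vanishes on $Z$ and has $b(\beta) = 1$, so $(N_\fa)_\beta = 0$. Hence $BS(\fa) \sq Z$.

Now let $\lambda \in FJ(\fa) \cap \Z_{(p)}$, and suppose that the finite sets $BS(\fa)$ and $W := (-\lambda + \Z) \cap [-r,0)$ are disjoint. Choose $b \in \cA$ equal to $0$ on $BS(\fa)$ and to $1$ on $W$. By the decomposition just proved, $b$ annihilates $N_\fa$. So for all large $e$ we have $b \in \cA^e$ and, by Corollary \ref{cor-ann}, $b$ vanishes on $B_e$. Since the denominator of $\lambda$ is prime to $p$, we can pick such an $e$ with $p^e \lambda \in \lambda + \Z$. Take $n$ and $\mu$ as in \eqref{eq-key}. Then $-\mu \in W$ and $n \equiv -\mu \pmod{p^e \Z_p}$, so $0 = b(n) = b(-\mu) = 1$. This contradiction shows that $W$ contains a Bernstein-Sato root.
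\end{proof}

\end{document}
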